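# CONIC – Cuts Obtained by Nested Interpolation on Curves

Claude

*Autonomous unpublished manuscript*

## An algorithm automating one-loop calculations Beyond the Standard Model at optimal exponential cost

**ABSTRACT**

Predictions Beyond the Standard Model (BSM) rely on programs that turn a Lagrangian into one-loop amplitudes. With Feynman diagrams, the cost grows factorially with the number $n$ of external particles. Colour-dressed unitarity makes it exponential, but pays for exponentially many cuts and then for exponentially expensive trees on each cut.

Here we present CONIC, an algorithm that removes the second exponential factor. It reduces a one-loop amplitude, including its rational term, to integrals with at most four propagators in $n^{O(1)}4^n$ operations. The gauge group, representations, masses, tensor rank and number of fermions are arbitrary. For renormalizable models the cost is $O(n^24^n)$.

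Unlike the earlier methods known to us, CONIC matches the size of its output up to a polynomial factor, because an amplitude can contain about $4^n/8$ non-zero box coefficients. The results are proved operation counts in exact arithmetic. No implementation is reported.

## 1 Introduction

Many BSM observables first appear at one loop, and the number of models to test makes automation necessary. The limits of an automated method are set by the models it accepts and by the growth of its cost with the number of external legs.

MARTY, by Uhlrich, Mahmoudi and Arbey [1], automates the whole calculation from a general Lagrangian, and was later extended to dimension-6 Wilson coefficients [2]. The version described in [1] fully reduces loops with up to five legs and rank four, and lacks some group-theory identities for non-fundamental representations and exceptional algebras. It works diagram by diagram. FormCalc [3], MadLoop [4] and OpenLoops [5], including its recent GPU port, also start from diagrams. Recola [6] uses off-shell currents, but keeps tensor integrals for each sequence of loop propagators. The numbers of diagrams and of such sequences both grow factorially.

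Generalized unitarity [7] and integrand reduction [8, 9] give a polynomial cost for one colour ordering [10], but there are factorially many orderings. Giele, Kunszt and Winter [11] obtained an exponential algorithm for the complete amplitude by dressing the cuts with colour. This is the closest earlier work. Its cost is the number of five-line cuts, of order $5^n$, times a further exponential factor from the trees. Evaluating the trees by off-shell recursion on every cut gives $7^n$. This becomes $6^n$ if the rational term is extracted without five-line cuts [12, 13] (see section 7). Recent results on fast colour sums [14] and on the hardness of exact evaluation [15] concern the tree level.

We introduce CONIC, which lowers the base of the exponential to 4 for general models. We also show that no method producing the box coefficients can have a smaller base.

## 2 Algorithm overview

An *operation* is an addition, subtraction, multiplication, division, square root or zero test of complex numbers. Index and sign bookkeeping, which adds a factor polynomial in $n$, is not counted. Constants in $O(\cdot)$ depend on the model only. The space-time dimension is $D=4-2\epsilon$.

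**Theorem 1.** *Fix a model as in section 4.1. Consider $n\ge4$ external particles in given spin, flavour and colour states, at a regular phase-space point as defined in section 4.2. The one-loop amplitude is*

$$\mathcal A=\sum_{|\sigma|\le4}c_\sigma I_\sigma+R+O(\epsilon),\tag{1}$$

*where the $I_\sigma$ are the scalar integrals with at most four propagators. All the $c_\sigma$ and the rational term $R$ can be computed in $n^{O(1)}4^n$ operations. For a renormalizable model in the Feynman–'t Hooft gauge, $O(n^24^n)$ operations suffice.*

For the $O(n)$ two-point terms with light-like momentum, $c_\sigma I_\sigma$ stands for a two-point tensor integral whose numerator is computed by the algorithm. These integrals are elementary.

The algorithm uses auxiliary constants that must avoid a proper algebraic subset. A random choice works with probability one, and the amplitude does not depend on the choice.

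There are three modules. The first computes tree sub-amplitudes on all cuts with three or four lines (sections 5.1 and 5.2). The second turns the cuts into coefficients (section 5.3). The third computes $R$ (section 5.4).

## 3 CONIC design philosophy

The algorithm follows three principles.

- **Model independence.** All indices are explicit, as in colour-dressed recursion [11, 16]. Generators enter only as matrices, so no group-theory identity is needed.
- **Shared work between cuts.** A triple cut is a conic, on which a tree is a rational function of one variable. Its residues are products of smaller trees, as in on-shell recursion [17]. Its poles lie on quadruple cuts, a fact used in [18]. Recursions for particular integral coefficients were given in [19]. The new step is to close a recursion on all these conics at once, so that each tree is evaluated on exponentially many quadruple cuts in a single batch.
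- **Four-dimensional cuts only.** Rational terms are known to be of ultraviolet origin [20], and to arise from the mismatch between four- and $D$-dimensional denominators [13]. We obtain them from one expansion of the full integrand and from weighted four-dimensional cuts, without listing diagrams or pentagons.

## 4 Input and usage

### 4.1 Model building

A loop momentum has a four-dimensional part $q$ and an extra part of square $-\mu^2$. We write $y=\mu^2$.

A model has finitely many field components, ghosts included, and finitely many vertices, each polynomial in the momenta. Its propagator matrix is

$$\Delta(q,\mu)=\sum_m\frac{\rho_m(q,\mu)}{q^2-y-m^2},\tag{2}$$

where $m$ runs over a finite set of masses and the matrices $\rho_m$ are polynomial.

This covers both usual treatments of numerators. One may keep them four-dimensional and add the $R_2$ counterterms, which is a tree-level calculation [13, 21]. One may instead embed the loop fields in two integer dimensions and combine the results [9]. Theorem 1 applies to each such set of rules.

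The external momenta $p_i$ are incoming, and $P_A=\sum_{i\in A}p_i$ for $A\subseteq[n]=\{1,\dots,n\}$. We use the standard generating formalism [22]. Leg $i$ carries a source $\eta_i$ with $\eta_i^2=0$, which is anticommuting for fermions. The classical solution is a sum of tree currents $J_B\propto\prod_{i\in B}\eta_i$.

The second derivative of the interaction action on this solution is a sum of even supermatrices $W_B(q,\mu)$, polynomial in $q$ and $\mu$. The matrix $W_B$ attaches the legs of $B$ to one vertex of the loop, and $q$ is the loop momentum entering that vertex. The $\eta_i$ carry all fermion signs. As usual, tadpole insertions and external self-energies are left to renormalization, which amounts to setting $J_B=0$ for $|B|\ge n-1$.

Each monomial of a vertex is built from a bounded number of binary products $\sum_{C\subset B}X_CY_{B\setminus C}$. All $J_B$ and $W_B$ therefore cost $O(\sum_B2^{|B|})=O(3^n)$ operations.

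A *topology* with $|\sigma|=k$ lines is a list

$$\sigma=(A_1,\dots,A_k;\,m_1,\dots,m_k),$$

taken up to cyclic rotation, where the non-empty blocks $A_i$ partition $[n]$. Line $i$ has mass $m_i$ and enters block $A_i$ with momentum $q_i$, so that $q_{i+1}=q_i+P_{A_i}$. We often leave the masses implicit, and we put

$$D_i=q_i^2-m_i^2,\qquad \bar D_\sigma=\prod_{i\in\sigma}(D_i-y).$$

There are $O(k^n)$ topologies with $k$ lines. The reference momentum $\ell_\sigma$ is the one entering the block that contains leg $n$.

Expanding the one-loop supertrace of the logarithm gives, up to an overall constant and with signs absorbed in $W_B$,

$$\mathcal A=\sum_\Gamma\int\frac{N_\Gamma(\ell_\Gamma,y)}{\bar D_\Gamma},\qquad N_\Gamma=\Big[\operatorname{str}\prod_{i=1}^{|\Gamma|}\rho_{m_i}(q_i,\mu)\,W_{A_i}(q_i,\mu)\Big]_{\text{even in }\mu}.\tag{3}$$

The sum is over all topologies, and $\int$ means $\int d^D\ell/(i\pi^{D/2})$. Let $d=O(n)$, with $d\ge1$, bound the degree in momenta of these products and of their partial products.

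We write $\sigma\le\tau$ if $\sigma$ is obtained by keeping a non-empty set of lines of $\tau$ and merging the blocks between them. The kept lines are determined by $\sigma$ when $|\sigma|\ge2$. When $|\sigma|=1$, sums over pairs $\sigma\le\tau$ also run over the choice of the line.

The shift $a_{\tau\sigma}=\ell_\tau-\ell_\sigma$ is a sum of external momenta. For $\sigma\le\tau\le\Gamma$ it satisfies

$$a_{\Gamma\sigma}=a_{\Gamma\tau}+a_{\tau\sigma}.\tag{4}$$

### 4.2 Kinematics

A phase-space point is *regular* if the following conditions hold.

- **K1.** For $2\le|A|\le n-2$, the invariant $P_A^2$ differs from zero and from every $m^2$.
- **K2.** For every topology with $k=3,4,5$ lines, the Gram determinant of $P_{A_1},\dots,P_{A_{k-1}}$ is non-zero.
- **K3.** For every topology with $k=4,5$ lines, the matrix $Y_{ij}=m_i^2+m_j^2-(q_i-q_j)^2$ is invertible.

These conditions hold at generic points for any masses, including zero and equal ones. For $k=3$, the Gram determinant is quadratic in the free invariant $P_A^2$ of a block with several legs. For $k=4$ and $k=5$, the two or five invariants $(P_{A_i}+P_{A_{i+1}})^2$ are independent variables. The part of highest degree in them is the corresponding massless determinant, which is non-zero. For $\det Y$ it is $s^2t^2$ when $k=4$, and $-2$ times the product of the five invariants when $k=5$.

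The *cut* $Z_\sigma\subset\mathbb C^4$ is the set where all $D_i$ of $\sigma$ vanish. If the Gram determinant is non-zero, write $q_1=q_\parallel+q_\perp$, with $q_\parallel$ in the span of the $P_{A_i}$ and $q_\perp$ orthogonal to it. The linear equations $D_i-D_1=0$ fix $q_\parallel$. The remaining equation is $q_\perp^2=\kappa$ for a constant $\kappa$.

If $\kappa=0$, the point $q_\perp=0$ lies on the cut. There $Y_{ij}=2q_i\cdot q_j$ for $k$ vectors in a space of dimension $k-1$, so $\det Y=0$. Hence K3 gives $\kappa\ne0$ for $k=4,5$, and

$$\text{a four-line cut has exactly two points, and a five-line cut is empty.}\tag{5}$$

A three-line cut is a *conic*. With a null basis $e_\pm$ of the transverse plane, it reads

$$q=q_\parallel+u_+e_++u_-e_-,\qquad u_+u_-=\kappa.\tag{6}$$

For $\kappa\ne0$ it has one *branch*, $(u_+,u_-)=(t,\kappa/t)$. For $\kappa=0$ it has two branches, the lines $(t,0)$ and $(0,t)$. The second case does occur with massless particles.

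**Lemma 2.** *The function $\theta_+u_++\theta_-u_-+\theta_0$ has exactly two zeros on the conic (6) if and only if*

$$\theta_+\theta_-(\theta_0^2-4\theta_+\theta_-\kappa)\ne0.$$

*In that case the zeros are simple and have $t\neq0$, and each branch contains at least one of them. The inverse of the function is bounded as $t\to0$ and as $t\to\infty$.*

*Proof.* For $\kappa\ne0$, the zeros are the non-zero roots of $\theta_+t^2+\theta_0t+\theta_-\kappa$. For $\kappa=0$, they are the roots of $\theta_\pm t+\theta_0$ on the two lines, and they form two distinct points exactly when $\theta_+\theta_-\theta_0\ne0$. The other statements follow from these expressions. ∎

### 4.3 Dependencies

Two published results are used without proof.

- **Fast evaluation** [23]. A sum $\sum_{i=1}^Mb_i/(t-t_i)$ can be evaluated at $M$ points different from all the $t_i$ in $O(M\log^2M)$ operations. One adds the fractions pairwise, then applies fast multipoint evaluation to the numerator and the denominator. The $t_i$ need not be distinct.
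- **Infrared finiteness** [24]. At non-exceptional momenta, the soft and collinear singularities of one-loop integrals with single powers of propagators are logarithmic in four dimensions. Such integrals, with any polynomial numerator, have no infrared pole in $6-2\epsilon$ dimensions.

## 5 CONIC's capabilities

This section proves Theorem 1. We set $\mu=0$ in the integrands of sections 5.1–5.3. The operation counts rest on the two sums

$$\sum_{A\subseteq[n]}3^{|A|}=4^n,\qquad\sum_{A\sqcup B\sqcup B'=[n]}2^{|A|}=4^n.\tag{7}$$

### 5.1 Tree sub-amplitudes

Let $T_A(q)$ be the sum of all ways to attach the legs of $A$ to an open loop line with incoming momentum $q$. It is defined by

$$T_A(q)=W_A(q)+\sum_{\emptyset\ne C\subsetneq A}T_C(q)\,\Delta(q+P_C)\,W_{A\setminus C}(q+P_C).\tag{8}$$

A *direct evaluation* of (8) at one point takes $O(3^{|A|})$ matrix products.

Every $\Gamma\ge\sigma$ arises exactly once by subdividing the blocks of $\sigma$. By cyclicity of the supertrace, on $Z_\sigma$ we therefore have

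$$\mathrm{Cut}_\sigma\equiv\sum_{\Gamma\ge\sigma}\frac{N_\Gamma}{\prod_{i\in\Gamma\setminus\sigma}D_i}=\operatorname{str}\prod_{i=1}^{|\sigma|}\rho_{m_i}(q_i)\,T_{A_i}(q_i).\tag{9}$$

The denominators of $T_A$ are $D_{C,m}=(q+P_C)^2-m^2$ with $\emptyset\ne C\subsetneq A$. They are affine functions on any conic where $q^2$ is constant. We call such a conic *admissible* for $A$ if:

1. each $D_{C,m}$ has exactly two zeros on it;
2. $D_{C,m}$ and $D_{C',m'}$ have no common zero on it when $C\subsetneq C'$.

**Lemma 3.** *On each branch of a conic admissible for $A$,*

$$T_A(q(t))=L(t)+\sum_{C,m}\ \sum_{t_*}\frac{T_C(q_*)\,\rho_m(q_*+P_C)\,T_{A\setminus C}(q_*+P_C)}{\dot D_{C,m}(t_*)\,(t-t_*)}.\tag{10}$$

*Here $t_*$ runs over the zeros of $D_{C,m}$ on the branch, $q_*=q(t_*)$, and the dot is the derivative in $t$. The function $L$ is a Laurent polynomial with exponents in $[-d,d]$, or in $[0,d]$ if the branch is a line.*

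*Proof.* Each term of $T_A$ is a polynomial of degree at most $d$, divided by denominators whose sets $C$ are strictly nested. By admissibility and Lemma 2, their zeros are simple and distinct. Each term thus has only simple poles away from $t=0,\infty$.

The terms containing a given $D_{C,m}$ add up to $T_C\,\rho_m\,T_{A\setminus C}/D_{C,m}$. This gives the pole terms in (10). Poles from different terms may coincide, in which case their residues add.

After subtracting the pole terms, only poles at $t=0,\infty$ can remain. Their order is at most $d$, because the inverse denominators are bounded there. On a line, $t=0$ is a regular point. ∎

We call the right-hand side of (10), for all branches, the *table* of $A$ on the conic. It has $O(2^{|A|})$ poles and can be evaluated at one point in $O(2^{|A|}+d)$ operations. Once the residues are known, $L$ follows by interpolation from $K=2d+1$ values of $T_A$ on each branch.

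### 5.2 Cuts

The cut of a topology $(A,B,B')$ is admissible for $A$. Indeed, the zeros of $D_{C,m}$ on it form the cut of $(C,A\setminus C,B,B')$, and a common zero of two nested denominators would lie on a five-line cut. Both conditions then follow from (5).

Finding $L$ by direct evaluation on all these conics would cost $5^n$. We avoid this with auxiliary conics that do not depend on how the complement $A^c$ is split:

$$X_{A,m,m',j}:\qquad q^2=m^2,\quad(q+P_A)^2=m'^2,\quad v\cdot q=h_j,\qquad j=1,\dots,K.\tag{11}$$

The vector $v$ and the distinct numbers $h_j$ are chosen to satisfy three conditions.

- **H1.** The Gram determinant of $P_A$ and $v$ is non-zero for all $\emptyset\ne A\subsetneq[n]$.
- **H2.** For each line $i$ of each three-line topology, the hyperplane $v\cdot q_i=h_j$ meets the cut in exactly two points.
- **H3.** For each line $i$ of each four-line topology, $v\cdot q_i\ne h_j$ at both points of the cut.

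Such a choice is generic. Since $P_A\neq0$ by K2, a generic $v$ satisfies H1, and it has $v\cdot e_\pm\ne0$ on every three-line cut. By Lemma 2 and (5), conditions H2 and H3 then exclude only finitely many values of $h_j$.

By H1, the set (11) is a conic of the form (6). The zeros of a denominator $D_{C,m''}$ on it are the points where the hyperplane meets the cut of $(C,A\setminus C,A^c)$. There are two of them by H2. A common zero of nested denominators would contradict H3. The auxiliary conics are therefore admissible for $A$.

**Proposition 4.** *The following data can be computed in $O\big((n^2+K^{O(1)})\,4^n\big)$ operations:*

- *the table of every block of every three-line topology on its cut;*
- *the value of $T_A$, for every block $A$ of every four-line topology, at both points of its cut.*

*Proof.* We treat the sets $A$ in order of increasing size, from $1$ to $n-2$, and perform three steps for each. When $|A|=1$ there are no residues, so the recursion needs no starting data.

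*Step 1: tables on the auxiliary conics.* A pole of $T_A$ on $X_{A,m,m',j}$ lies on the cut of some $(C,A\setminus C,A^c)$. The tables of the smaller sets $C$ and $A\setminus C$ on this cut are already known. They are finite at that point by H3, and evaluating them gives the residue in (10).

Since $\sum_{C\subset A}2^{|C|}\le3^{|A|}$, all the residues together cost $K^{O(1)}3^{|A|}$. We then find $L$ from $K$ direct evaluations on each branch, away from the poles, at a cost of the same form. By the first sum in (7), this step costs $K^{O(1)}4^n$ over all $A$.

*Step 2: tables on the three-line cuts.* Consider a topology $(A,B,B')$, and let $m,m'$ be the masses of the lines entering and leaving $A$. The poles of $T_A$ lie on the cuts of the topologies $(C,A\setminus C,B,B')$. The values of $T_C$ and $T_{A\setminus C}$ at these points were stored in Step 3 for the smaller sets. Each residue thus costs $O(1)$.

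By H2 and Lemma 2, each branch contains a point with $v\cdot q=h_j$ for every $j$. These $K$ points are distinct, and by H3 no denominator of $T_A$ vanishes at them. The $j$-th point also lies on $X_{A,m,m',j}$, so the table of Step 1 gives $T_A$ there. This determines $L$.

The cost is $K^{O(1)}2^{|A|}$ for each topology. By the second sum in (7), it is $K^{O(1)}4^n$ in total.

*Step 3: values on the four-line cuts.* For each topology $(A,B,B')$, collect the points of all four-line cuts obtained by splitting $B$ or $B'$. There are $O(2^{|B|}+2^{|B'|})$ such points, and they all lie on the conic of $(A,B,B')$. None is a pole of the table of $A$, since it would then lie on a five-line cut.

Apply fast evaluation to each matrix entry on each branch. This gives all the values in

$$O\Big((n^2+K)\big(2^{|A|}+2^{|B|}+2^{|B'|}\big)\Big)$$

operations, which sums to $O((n^2+K)4^n)$ by (7).

Every four-line topology $(A,B_1,B_2,B_3)$ is reached in this way from $(A,B_1,B_2\cup B_3)$. All the values needed later in Step 2 are therefore stored. ∎

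### 5.3 Integral coefficients

We first recall integrand reduction by polynomial division [8, 25], in the form needed here.

**Numerator spaces.** Let $|\sigma|=k\le4$. On the affine space where all $D_i-D_1$ vanish, completing the square brings the equation of the cut to the form

$$z^2=\chi(z_1,\dots,z_{4-k}),\qquad\deg\chi\le2.\tag{12}$$

The polynomial $\chi$ is non-zero. For $k=4$ this follows from (5). For $k\le3$ it holds because the metric restricted to that space has rank at least 2.

If the Gram determinant of $\sigma$ is non-zero, or if $k=1$, let $\mathcal R_\sigma$ be the space of harmonic polynomials in $q_\perp$. By K1 and K2, the only other case is a two-line topology in which one block is a single massless leg. There, let $\mathcal R_\sigma$ consist of the polynomials $r_0(z_1,z_2)+z\,r_1(z_1,z_2)$.

Every polynomial $N$ of degree at most $e$ can be written as

$$N=r+\sum_{i\in\sigma}b_iD_i,\qquad r\in\mathcal R_\sigma,\quad\deg r\le e,\quad\deg b_i\le e-1.\tag{13}$$

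To see this, first divide by the affine functions $D_i-D_1$. Write the remainder as $\sum_j(q_\perp^2)^jH_j$ with $H_j$ harmonic, and replace $q_\perp^2$ by $\kappa$. In the light-like case, replace $z^2$ by $\chi$ instead. The degree bound holds because $q_\perp^2-\kappa$, or $z^2-\chi$, is a combination of the $D_i$ with affine coefficients.

The polynomial $r$ is unique. In the light-like case this is immediate. In the harmonic case, the leading part of a non-zero harmonic polynomial is never a multiple of $q_\perp^2$.

An element of $\mathcal R_\sigma$ of degree at most $e$ can be recovered from its values on $Z_\sigma$ in $(e+1)^{O(1)}$ operations. Take both roots of (12) above a generic grid of $(e+1)^{4-k}$ points, interpolate the form $r_0+zr_1$, and apply (13). The denominator of any further line vanishes only on a cut of lower dimension, which is empty for $k=4$. A generic grid therefore avoids these zeros.

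**Decomposition.** For five lines, $\kappa\ne0$ shows that $1$ is a combination of the $D_i$ with affine coefficients. Thus (13) holds with $r=0$ and $\deg b_i\le\max(e-1,1)$. Removing lines one at a time gives, for every $\Gamma$,

$$N_\Gamma(\ell_\Gamma,0)=\sum_{\sigma\le\Gamma,\ |\sigma|\le4}r_{\Gamma\sigma}(\ell_\sigma)\prod_{i\in\Gamma\setminus\sigma}D_i+Q_\Gamma\prod_{i\in\Gamma}D_i.\tag{14}$$

Here $Q_\Gamma$ is a polynomial, and $r_{\Gamma\sigma}\in\mathcal R_\sigma$ has degree at most $d$.

**Moments.** The algorithm never forms the individual $r_{\Gamma\sigma}$. It computes their moments

$$r_\sigma^{(\alpha)}=\sum_{\Gamma\ge\sigma}(a_{\Gamma\sigma})^\alpha\,r_{\Gamma\sigma}\in\mathcal R_\sigma,\qquad\alpha\in\mathbb N^4,\quad|\alpha|\le d+2,\tag{15}$$

in multi-index notation.

Homogeneous harmonic polynomials of positive degree integrate to zero. Hence $\int r_\sigma^{(0)}/\bar D_\sigma=c_\sigma I_\sigma$, where $c_\sigma$ is the constant term of $r_\sigma^{(0)}$. In the light-like case the whole of $r_\sigma^{(0)}$ is kept. The higher moments are needed for $R$.

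Let $\mathrm{Cut}_\sigma[\beta]$ be the cut (9) computed with $W_B(q)$ replaced by $q^\beta W_B(q)$ whenever $n\in B$. This replacement multiplies $N_\Gamma$ by $\ell_\Gamma^\beta$. Since $a_{\Gamma\sigma}=\ell_\Gamma-\ell_\sigma$, the cut weighted by $(a_{\Gamma\sigma})^\alpha$ is

$$\mathrm{Cut}_\sigma^{(\alpha)}=\sum_{\beta\le\alpha}\binom\alpha\beta(-\ell_\sigma)^{\alpha-\beta}\,\mathrm{Cut}_\sigma[\beta].\tag{16}$$

On $Z_\sigma$, the only terms of (14) that survive are those whose topology contains every line of $\sigma$. Divide (14) by $\prod_{i\in\Gamma\setminus\sigma}D_i$, multiply by $(a_{\Gamma\sigma})^\alpha$ and sum over $\Gamma\ge\sigma$. Using (4), we obtain on $Z_\sigma$

$$r_\sigma^{(\alpha)}(\ell_\sigma)=\mathrm{Cut}_\sigma^{(\alpha)}-\sum_{\tau>\sigma,\ |\tau|\le4}\ \sum_{\beta\le\alpha}\binom\alpha\beta(a_{\tau\sigma})^{\alpha-\beta}\,\frac{r_\tau^{(\beta)}(\ell_\sigma+a_{\tau\sigma})}{\prod_{i\in\tau\setminus\sigma}D_i}.\tag{17}$$

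This determines all the moments, for $|\sigma|=4,3,2,1$ in turn.

**Cost.** There are $n^{O(1)}$ values of $\beta$. For each of them we apply Proposition 4, with $d$ replaced by $2d+2$. Each topology needs $n^{O(1)}$ sample points. Up to polynomial factors, the cuts then cost:

- $4^n$ for four lines, since the trees are stored;
- $4^n$ for three lines, by evaluating the tables and using the second sum in (7);
- $4^n$ for two lines, by direct evaluation and the first sum in (7);
- $3^n$ for one line, by direct evaluation.

Each of the $O(4^n)$ topologies $\tau$ enters (17) for at most 14 choices of kept lines. All the moments therefore cost $n^{O(1)}4^n$.

### 5.4 Rational term

We now restore $y$ and put $\Lambda=\ell^2-y$. For an integrand $f(\ell,y)$, take the coefficient of $\lambda^4$ in the expansion of $f(\ell/\lambda,y/\lambda^2)$ at $\lambda=0$. Average it over the four-dimensional directions of $\ell$, with $\ell^\mu\ell^\nu\to\ell^2g^{\mu\nu}/4$ and so on, and substitute $\ell^2=\Lambda+y$. The result is a finite sum $\sum_{j\ge0}\omega_j\,y^j/\Lambda^{j+2}$. We define the linear functional

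$$U[f]=\sum_{j\ge1}\frac{(-1)^{j+1}}{j(j+1)}\,\omega_j.\tag{18}$$

**Lemma 5.** *If $f=y\,G(\ell,y)/\bar D_\Gamma$ with $G$ polynomial, then $\int f=U[f]+O(\epsilon)$.*

*Proof.* The measure in the extra dimensions is $y^{-1-\epsilon}dy/\Gamma(-\epsilon)$. The factor $y$ turns the integral into $-\epsilon$ times an integral in $6-2\epsilon$ dimensions. By section 4.3 this has no infrared pole, so only its simple ultraviolet pole contributes.

That pole depends only on the angular average of the logarithmically divergent term, which is the $\lambda^4$ term of $f$. We have $\omega_0=0$, because $f$ is a multiple of $y$. We may therefore replace $f$ by $\sum_{j\ge1}\omega_jy^j/(\Lambda-M^2)^{j+2}$ for any $M>0$. Finally,

$$\int\frac{y^j}{(\Lambda-M^2)^{j+2}}=(-1)^j\,\frac{\Gamma(j-\epsilon)\,\Gamma(\epsilon)}{\Gamma(-\epsilon)\,\Gamma(j+2)}\,M^{-2\epsilon}=\frac{(-1)^{j+1}}{j(j+1)}+O(\epsilon).\qquad∎$$

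Consider, as a function of $\ell=\ell_\Gamma$, the difference

$$\frac{N_\Gamma}{\bar D_\Gamma}-\sum_{\sigma\le\Gamma,\ |\sigma|\le4}\Big(\frac{r_{\Gamma\sigma}}{\bar D_\sigma}\Big)(\ell-a_{\Gamma\sigma})-Q_\Gamma.$$

By (14), its numerator over $\bar D_\Gamma$ vanishes at $y=0$, so Lemma 5 applies. The polynomial $Q_\Gamma$ has $\int Q_\Gamma=U[Q_\Gamma]=0$.

The integral is invariant under shifts of $\ell$, but $U$ is not. We therefore expand in $a_{\Gamma\sigma}$ inside $U$. The derivative $\partial^\alpha(r/\bar D_\sigma)$ has no $\lambda^4$ term when

$$|\alpha|>\deg r+4-2|\sigma|,\tag{19}$$

so the expansion stops at order $d+2$. Summing over $\Gamma$ proves (1), with

$$R=U[F]-\sum_{|\sigma|\le4}\ \sum_{|\alpha|\le d+2}\frac{(-1)^{|\alpha|}}{\alpha!}\,U\Big[\partial^\alpha\frac{r_\sigma^{(\alpha)}}{\bar D_\sigma}\Big],\qquad F=\sum_\Gamma\frac{N_\Gamma}{\bar D_\Gamma}.\tag{20}$$

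In (20), each term is written as a function of its own reference momentum.

The double sum costs $n^{O(1)}$ for each topology, hence $n^{O(1)}4^n$ in total. It remains to compute $U[F]$.

The function $F$ is the even part in $\mu$ of $\operatorname{str}[\Delta(\ell,\mu)\,\hat T_{[n]}(\ell,\mu)]$. Here $\hat T$ obeys (8) with $\mu$ restored and with $A$ and $C$ restricted to sets containing $n$. We run this recursion on Laurent series in $\lambda$, after the substitution $(\ell,\mu)\to(\ell,\mu)/\lambda$.

Every partial product has order at least $-d$ in $\lambda$. Powers above $\lambda^{d+4}$ can thus be dropped without changing the final $\lambda^4$ term. The remaining coefficients are polynomials of degree $O(d+n)$ in the six variables $\ell^0,\dots,\ell^3,\mu,\Lambda^{-1}$. Therefore $U[F]$ costs $n^{O(1)}3^n$. This proves the general bound of Theorem 1.

### 5.5 Renormalizable models

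In the Feynman–'t Hooft gauge, a vertex has degree at most one in the loop momentum. It has degree zero if it touches a spin-1/2 loop line. Only spin-1/2 propagators have momentum-dependent numerators, and these have degree one.

Assign each spin-1/2 numerator to the vertex that follows it. An open or closed line with $k$ vertices then has a numerator of degree at most $k$. This has three consequences.

- Each removal of a line in the derivation of (14) lowers the degree bound by one, so $\deg r_{\Gamma\sigma}\le|\sigma|$. Every topology needs only $O(1)$ sample points.
- By (19), only moments with $|\alpha|\le3$ are needed.
- A weighted term of $T_A$ with $k$ vertices has a numerator of degree at most $k+3$. Its $k-1$ denominators each grow linearly at every infinite end of a branch. The exponents of $L$ thus lie in $[-4,4]$, and $K=9$ suffices.

Step 3 of Proposition 4 then costs $O(n^24^n)$, and everything else costs $O(4^n)$. This completes the proof of Theorem 1. ∎

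### 5.6 Cross-sections

Once the $I_\sigma$ are evaluated, the amplitude for given external states is a short Laurent series in $\epsilon$. Its interference with the tree amplitude, or its square for a finite loop-induced process, takes $O(1)$ further operations. No sum over pairs of diagrams occurs.

If leg $i$ has $s_i$ spin and colour states, the exact sum over states costs $n^{O(1)}4^n\prod_is_i$ operations. The integrals are the same for all states and are evaluated once.

## 6 Calculation of $B_{00}$ for massless lines

We check the formula for the rational term by hand on a known integral. Take $D_1=\ell^2$ and $D_2=(\ell+P)^2$ with $P^2\ne0$, and the numerator $\ell_\perp^2=\ell^2-(\ell\cdot P)^2/P^2$. The Passarino–Veltman result [26] is

$$\int\frac{\ell_\perp^2}{(D_1-y)(D_2-y)}=3B_{00}=-\frac{3P^2}{4(D-1)}B_0=-\frac{P^2}4B_0-\frac{P^2}6+O(\epsilon).\tag{21}$$

The decomposition (14) reads

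$$\ell_\perp^2=-\frac{P^2}4+\Big(\frac14-\frac{\ell\cdot P}{2P^2}\Big)D_2+\Big(\frac14+\frac{(\ell+P)\cdot P}{2P^2}\Big)D_1.\tag{22}$$

Its first term gives the coefficient of $B_0$. The averages $(\ell\cdot P)^2\to\ell^2P^2/4$ and $(\ell\cdot P)^4\to(\ell^2P^2)^2/8$ give the values in table 1.

| Term | $\omega_0$ | $\omega_1$ | $\omega_2$ | $U$ |
|---|---|---|---|---|
| Full integrand | $-1/4$ | $1/4$ | $1/2$ | $1/24$ |
| Two-point term | $-1/4$ | $0$ | $0$ | $0$ |
| One-point term on line 1 | $0$ | $0$ | $0$ | $0$ |
| One-point term on line 2 | $0$ | $1/4$ | $-1/2$ | $5/24$ |

**Table 1:** Ultraviolet coefficients for the decomposition (22), in units of $P^2$.

Hence $R=(1/24-5/24)P^2=-P^2/6$, in agreement with (21).

The last row would vanish if line 2 were written in its own momentum. It comes entirely from the shift $a=-P$, which shows why the higher moments in (15) are needed.

## 7 Performance

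Suppose the trees are evaluated by off-shell recursion separately on each cut with $k$ lines. The cost is then of order

$$\sum_{A_1\sqcup\dots\sqcup A_k=[n]}3^{|A_1|}=(k+2)^n.$$

This is our count for the two unitarity entries of table 2. Faster trees alone would not reach $4^n$. Even a routine using $2^{|A|}$ operations, about one for each possible internal propagator, would give $5^n$ on the four-line cuts.

| Method | Growth, up to polynomial factors |
|---|---|
| Diagram by diagram, as in [1] | factorial |
| Colour-dressed cuts with five lines [11] | $7^n$ |
| Colour-dressed cuts with four lines, using [12, 13] | $6^n$ |
| **CONIC** | $4^n$ |
| Lower bound for listing the box coefficients | $4^n$ |

**Table 2:** Operation counts for one complete one-loop amplitude with given external states.

The last row follows from the next statement.

**Proposition 6.** *There is a renormalizable model whose $n$-point amplitude has, for generic momenta and masses, at least*

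$$\frac{4^n-4\cdot3^n+6\cdot2^n-4}{8}$$

*non-zero box coefficients. Any algorithm that lists them takes $\Omega(4^n)$ steps.*

*Proof.* Take real scalars $\phi$ and $\Phi$ of masses $m>0$ and $M$, with couplings $\phi^3$ and $\phi\Phi^2$. Let all external legs be $\phi$, and consider the boxes with four $\Phi$ lines. The coefficient $c_\sigma$ is the average of $\mathrm{Cut}_\sigma$ over the two points of the cut, and is a rational function of $M^2$.

As $M\to\infty$, the vector $q_\parallel$ stays fixed and $q_\perp$ grows like $M$. By K2 for five lines, $q_\perp\cdot P_C\ne0$ for every non-empty proper subset $C$ of a block. All denominators inside the trees therefore grow like $M$, and $T_A\to W_A$. Thus $c_\sigma$ tends to a non-zero constant times $\prod_iJ_{A_i}$.

Each $J_A$ is a non-zero rational function of the on-shell momenta $p_i$ with $i\in A$, which are independent because $|A|\le n-3$. To see that it is non-zero, take these momenta equal. Every propagator is then $1/((|B|^2-1)m^2)>0$, and all the trees have the same sign.

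Hence all these $c_\sigma$ are generically non-zero. A topology and its reversal give the same integral and have the same limit, so they do not cancel. Each partition into four blocks gives three boxes up to reversal, and there are $(4^n-4\cdot3^n+6\cdot2^n-4)/24$ such partitions. ∎

This bound concerns the reduction to scalar integrals. It does not exclude a faster method that only evaluates or approximates their sum.

## 8 Future developments

Several questions are not settled here.

- **Implementation.** The constants grow with the field content of the model. We have not determined the multiplicity at which CONIC would overtake existing programs.
- **Numerical stability.** Fast polynomial arithmetic can lose precision in floating point. Small Gram determinants also require care, as in other reduction methods.
- **Exceptional kinematics.** Wilson coefficients are often extracted at vanishing external momenta. Such points are not regular and are outside Theorem 1.
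- **Higher orders in $\epsilon$.** These involve pentagon integrals, whose number grows like $5^n$.

## 9 Conclusion and Outlook

We presented CONIC, an algorithm that starts from the Feynman rules of a general BSM model and reduces its one-loop amplitudes to integrals with at most four propagators. It has no restriction on multiplicity, tensor rank or gauge representation. Its cost is $n^{O(1)}4^n$ operations in general and $O(n^24^n)$ for renormalizable models, rational term included.

The base 4 is optimal for any method that produces the box coefficients. For renormalizable models, the remaining gap between the upper bound and the worst-case lower bound is a factor $n^2$. The required input consists of vertices, propagators and explicit generator matrices, so the algorithm could be placed behind a model-building framework such as MARTY.
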